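\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title[A short proof of KK-rigidity]{A short proof of KK-rigidity for simple nuclear C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	A short proof is given of Schafhauser's theorem that a unital embedding between unital separable simple nuclear $\mathcal Z$-stable C$^*$-algebras is approximately unitarily equivalent to an isomorphism whenever it is invertible on $KK$-theory and traces.  The classification of lifts along the trace-kernel extension is not used.  It is replaced by an elementary lemma on absorbing extensions, which removes the auxiliary summand from the stable uniqueness theorem.
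\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\renewcommand{\thetheorem}{\Alph{theorem}}

The classification of unital separable simple nuclear $\mathcal Z$-stable C$^*$-algebras by $K$-theory and traces requires the universal coefficient theorem (see \cite{CGSTW} for a proof and the history).  For purely infinite algebras, this hypothesis can be dropped if $K$-theory is replaced with $KK$-theory, by the Kirchberg--Phillips theorem (\cite{Kirchberg,Phillips}).  Schafhauser found the following counterpart, which also covers finite algebras.  This note gives a short proof of it.

\begin{theorem}[{\cite[Theorems~A and~3.2]{Sch24}}]\label{thm:main}
	Let $\phi \colon A \rightarrow B$ be a unital embedding between unital separable simple nuclear $\mathcal Z$-stable $C^*$-algebras.  Suppose $[\phi] \in KK(A, B)$ is invertible and $T(\phi) \colon T(B) \rightarrow T(A)$ is bijective.  Then $\phi$ is approximately unitarily equivalent to an isomorphism.  In particular, $A \cong B$.
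\end{theorem}

The proof in \cite{Sch24} first classifies all unital embeddings into a sequence algebra, by means of a secondary invariant in $KL$-theory.  It then constructs left inverses twice, using intertwining via reparameterization, and ends with a two-sided intertwining.  Most of the difficulty lies in the classification of lifts quoted from \cite[Theorem~7.10]{CGSTW}.  That theorem depends on a $\mathcal Z$-stable $KL$-uniqueness theorem, whose role is to remove the auxiliary summand from the stable uniqueness theorem of Dadarlat--Eilers and Lin (\cite{DE,Lin}).  Szab\'o has since removed this summand in complete generality, by proving that Paschke dual algebras are $K_1$-injective (\cite{Szabo}).  More recently, a classification of group actions by equivariant $KK$-theory and traces has appeared in \cite{Actions}.  Of the results just mentioned, only the stable uniqueness theorem is needed here.

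There are two simplifications.  The first is to apply absorption to the whole extension algebra $E$, ideal included, instead of to a representation of the quotient.  A shift argument gives unitaries which absorb a given summand and move each element of $E$ by an arbitrarily small amount (Lemma~\ref{lem:shift}).  The two halves of a Cuntz pair lie in the same $E$, so these unitaries remove the auxiliary summand from both halves at once.  This yields an approximate form of Szab\'o's theorem in a few lines (Proposition~\ref{prop:unique}).  The same lemma solves the lifting problem that is needed (Proposition~\ref{prop:extend}).

The second is to work relative to $A$ throughout.  It is enough to construct one map $\psi \colon B \rightarrow A_\infty$ extending the inclusion of $A$ and to compare $\phi_\infty \psi$ with the inclusion $B \rightarrow B_\infty$.  Unitaries conjugating one of these maps close to the other almost commute with $\phi(A)$, so a one-sided intertwining finishes the proof.  As a result, the argument involves no $KL$-theory, $K_1$-injectivity, corona factorization, stable rank one, or reparameterization, and all $KK$-groups have separable coefficients.

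Two inputs are used just as in \cite{Sch24}: the Kirchberg--Phillips theorem for the infinite case, and the purely tracial results of \cite{CETW}.  The remaining inputs are strict comparison and classical general theorems, all stated in Section~\ref{sec:prelim}.  Several ideas are also borrowed.  Combining the trace-kernel extension with $\Ext$, the Elliott--Kucerovsky theorem, and stable uniqueness is Schafhauser's method from \cite{Sch20a,Sch20b}, as is passing to $2 \times 2$ matrices to handle units.  Using the invertibility of $[\phi]$ to remove the obstructions is the central idea of \cite{Sch24}.  The conclusion of Lemma~\ref{lem:shift} is the form in which Voiculescu stated his theorem for the compact operators (\cite{Voiculescu}), so the contribution here is the way it is applied.  Section~\ref{sec:trace-kernel} is a direct version of arguments in \cite{Sch20b,CGSTW}; see also \cite[Section~4.2]{BG} for variants of pure largeness.

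\renewcommand{\thetheorem}{\arabic{theorem}}
\numberwithin{theorem}{section}

\section{Preliminaries}\label{sec:prelim}

Write $T(D)$ for the tracial state space of a unital C$^*$-algebra $D$, and write $T(\phi)$ for the map $\tau \mapsto \tau\phi$ induced by a unital $^*$-homomorphism $\phi$.  Convergence of maps always means point-norm convergence.  For $a, b \in D_+$, the notation $a \precsim b$ means that $r_n^* b r_n \rightarrow a$ for some $r_n \in D$.  If $a$ lies in an ideal of $D$, the $r_n$ can be taken in that ideal, by multiplying them on the right by roots of $a$.

Let $C$ be a unital separable simple nuclear $\mathcal Z$-stable C$^*$-algebra.  Either $C$ is purely infinite and $T(C) = \emptyset$, or $C$ is finite and $T(C) \neq \emptyset$ (\cite[Theorem~4.1.10]{Rordam02} and \cite{Haagerup}).  In the finite case, $C$ has strict comparison (\cite[Corollary~4.6]{Rordam04}): if $a, b \in C_+$ and $d_\tau(a) < d_\tau(b)$ for all $\tau \in T(C)$, then $a \precsim b$.  Here $d_\tau(a) = \lim_n \tau(a^{1/n})$.  For finite $C$, put
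\begin{equation}
	C_\infty = \ell^\infty(C)/c_0(C), \qquad J_C = \big\{ (x_n)_n \in C_\infty : \lim_{n \rightarrow \infty} \sup_{\tau \in T(C)} \tau(x_n^*x_n) = 0 \big\},
\end{equation}
and $C^\infty = C_\infty / J_C$.  Let $q_C \colon C_\infty \rightarrow C^\infty$ be the quotient map and let $\iota_C \colon C \rightarrow C_\infty$ be the inclusion as constant sequences.  A $^*$-homomorphism $\phi \colon A \rightarrow B$ induces $\phi_\infty \colon A_\infty \rightarrow B_\infty$, and $\phi_\infty \iota_A = \iota_B \phi$.

\begin{theorem}[{\cite[Theorem~A and Proposition~2.1]{CETW}}]\label{thm:tracial}
	Let $C$ and $D$ be unital separable simple nuclear $\mathcal Z$-stable finite $C^*$-algebras.  Each continuous affine map $T(C^\infty) \rightarrow T(D)$ equals $T(\theta)$ for a unital embedding $\theta \colon D \rightarrow C^\infty$, which is unique up to unitary equivalence.  Moreover, the unitary group of $C^\infty \cap \theta(D)'$ is path-connected.
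\end{theorem}

Now let $J$ be a separable stable C$^*$-algebra with multiplier algebra $M(J)$.  A \emph{representation} of a C$^*$-algebra is a $^*$-homomorphism, not necessarily unital, into the adjointable operators on a Hilbert $J$-module $H \cong J$.  Since $J$ is stable, countable direct sums of representations are representations.  Write $x \equiv y$ if $x - y$ is a compact operator.  On the module $J$, the adjointable operators form $M(J)$ and the compact operators form $J$.

Let $D$ be separable.  A \emph{Cuntz pair} consists of representations $\alpha$ and $\beta$ of $D$ on the same module with $\alpha(d) \equiv \beta(d)$ for all $d \in D$.  Every element of $KK(D, J)$ is the class $[\alpha, \beta]$ of a Cuntz pair.  This class is natural in $D$, additive under direct sums, and invariant under simultaneous unitary conjugation and under point-norm continuous homotopies of Cuntz pairs.  Also, $[\alpha, \alpha] = 0$ and $[\beta, \alpha] = -[\alpha, \beta]$.  See \cite[Chapter~4]{JT}.

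A $^*$-homomorphism $D \rightarrow M(J)/J$ has a class in $\Ext(D, J)$.  This class vanishes exactly when the map lifts to a representation after adding a map which lifts to a representation.  For nuclear $D$, there is a natural isomorphism $\Ext(D, J) \cong KK^1(D, J)$ (\cite{Kasparov}; see \cite[Sections~15 and~17.6]{Blackadar}).  Hence if $\phi \colon A \rightarrow B$ is a $^*$-homomorphism between separable nuclear C$^*$-algebras and $[\phi]$ is invertible, then
\begin{equation}\label{eq:bijective}
	\phi^* \colon KK(B, J) \rightarrow KK(A, J) \quad \text{and} \quad \phi^* \colon \Ext(B, J) \rightarrow \Ext(A, J)
\end{equation}
are isomorphisms.  The stable uniqueness theorem will be used in the following form.

\begin{theorem}[{\cite[Proposition~3.6 and Theorem~3.8]{DE}}]\label{thm:DE}
	Let $D$ be separable and let $\alpha, \beta \colon D \rightarrow M(J)$ be a Cuntz pair with $[\alpha, \beta] = 0$.  Then there are a representation $\sigma$ of $D$ and unitaries $U_n \equiv 1$ such that $\ad(U_n)(\alpha \oplus \sigma) \rightarrow \beta \oplus \sigma$.
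\end{theorem}

Call a separable C$^*$-algebra $E$ with $J \subseteq E \subseteq M(J)$ \emph{absorbing} if, for each representation $\pi$ of $E$ on a module $H$ with $\pi(J) = 0$, there is a unitary $V \colon J \oplus H \rightarrow J$ with $V(x \oplus \pi(x))V^* \equiv x$ for all $x \in E$.  This is the usual notion of absorption for the extension $0 \rightarrow J \rightarrow E \rightarrow E/J \rightarrow 0$.  The next result is the Elliott--Kucerovsky theorem applied to the unital extension $E + \mathbb C1$ (cf.\ \cite{Gabe}).

\begin{theorem}[{\cite[Theorem~6]{EK}}]\label{thm:EK}
	Let $J \subseteq E \subseteq M(J)$ with $E$ separable, $E/J$ nuclear, and $1 \notin E$.  If $\overline{cJc^*}$ is stable and full in $J$ for each $c \in (E + \mathbb C1) \setminus J$, then $E$ is absorbing.
\end{theorem}

Stability will be checked with the Hjelmborg--R\o{}rdam criterion (\cite[Theorem~2.1 and Proposition~2.2]{HR}).  It says that a separable C$^*$-algebra $L$ is stable if, whenever $a, e \in L_+$ satisfy $ea = a$, there are $y_n \in L$ with $y_n^*y_n \rightarrow a$ and $ay_n = 0$.  The last preliminary is Elliott's one-sided intertwining.

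\begin{proposition}[{\cite[Proposition~2.3.5]{Rordam02}}]\label{prop:intertwine}
	Let $\phi \colon A \rightarrow B$ be a unital embedding of unital separable $C^*$-algebras.  Suppose that for all finite sets $\mathcal F \subseteq A$ and $\mathcal G \subseteq B$ and all $\epsilon > 0$, there is a unitary $v \in B$ with
	\begin{equation}\label{eq:intertwine}
		\|v\phi(a)v^* - \phi(a)\| < \epsilon \quad \text{and} \quad \mathrm{dist}(vbv^*, \phi(A)) < \epsilon
	\end{equation}
	for $a \in \mathcal F$ and $b \in \mathcal G$.  Then $\phi$ is approximately unitarily equivalent to an isomorphism.
\end{proposition}

\section{Lifts of absorbing extensions}\label{sec:lifts}

Fix a separable stable C$^*$-algebra $J$.  The vanishing of a class in $KK$ or $\Ext$ solves a problem only after some representation has been added.  The following lemma removes the added representation.  It is essential that the estimate holds for every $x \in E$ with one sequence of unitaries.

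\begin{lemma}\label{lem:shift}
	Let $E \subseteq M(J)$ be absorbing and let $\pi$ be a representation of $E$ on $H$ with $\pi(J) = 0$.  Then there are unitaries $W_n \colon J \oplus H \rightarrow J$ such that, for all $x \in E$,
	\begin{equation}
		W_n (x \oplus \pi(x)) W_n^* \equiv x \quad \text{and} \quad \lim_{n \rightarrow \infty} \|W_n (x \oplus \pi(x)) W_n^* - x\| = 0.
	\end{equation}
\end{lemma}

\begin{proof}
	Let $\Pi = \pi \oplus \pi \oplus \cdots$, acting on $\ell^2(H)$, and let $V \colon J \oplus \ell^2(H) \rightarrow J$ be a unitary with $V(x \oplus \Pi(x))V^* \equiv x$ for all $x \in E$.  Define unitaries
	\begin{equation}
	\begin{gathered}
		R_n \colon (J \oplus \ell^2(H)) \oplus H \rightarrow J \oplus \ell^2(H), \\
		R_n\big((\xi, \eta_1, \eta_2, \ldots), \eta\big) = (\xi, \eta_1, \ldots, \eta_n, \eta, \eta_{n+1}, \ldots),
	\end{gathered}
	\end{equation}
	and put $W_n = V R_n (V^* \oplus 1_H)$.  As $R_n(\zeta \oplus 0) \rightarrow \zeta$ for each $\zeta \in J \oplus \ell^2(H)$, also $W_n(\xi \oplus 0) \rightarrow \xi$ for each $\xi \in J$.  Therefore $W_n(k \oplus 0)W_n^* \rightarrow k$ in norm for rank one operators $k$, and hence for all $k \in J$.

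	Given $x \in E$, write $x = y + k$ with $y = V(x \oplus \Pi(x))V^*$ and $k \in J$.  Since $R_n$ conjugates $x \oplus \Pi(x) \oplus \pi(x)$ to $x \oplus \Pi(x)$, one has $W_n(y \oplus \pi(x))W_n^* = y$.  So
	\begin{equation}
		W_n(x \oplus \pi(x))W_n^* - x = W_n(k \oplus 0)W_n^* - k,
	\end{equation}
	which belongs to $J$ and tends to zero.
\end{proof}

The first application is a uniqueness result for lifts.  A stronger statement, with a continuous path of unitaries, is proved by other means in \cite[Theorem~A]{Szabo}.

\begin{proposition}\label{prop:unique}
	Let $D$ be separable and let $\alpha, \beta \colon D \rightarrow M(J)$ be a Cuntz pair with $[\alpha, \beta] = 0$.  If $\alpha^{-1}(J) = 0$ and $\alpha(D) + J$ is absorbing, then there are unitaries $u_n \in 1 + J$ with $\ad(u_n)\alpha \rightarrow \beta$.
\end{proposition}

\begin{proof}
	Take $\sigma$ and $U_n$ from Theorem~\ref{thm:DE}.  Let $E = \alpha(D) + J = \beta(D) + J$.  As $E/J \cong D$, there is a representation $\pi$ of $E$ with $\pi(J) = 0$ and $\pi\alpha = \pi\beta = \sigma$.  The unitaries $W_n$ from Lemma~\ref{lem:shift} then satisfy both
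	\begin{equation}
		\ad(W_n)(\alpha \oplus \sigma) \rightarrow \alpha \quad \text{and} \quad \ad(W_n)(\beta \oplus \sigma) \rightarrow \beta.
	\end{equation}
	So $u_n = W_n U_n W_n^* \in 1 + J$ is as required.
\end{proof}

The second application says that lifts extend approximately along $KK$-equivalences.

\begin{proposition}\label{prop:extend}
	Let $\phi \colon A \rightarrow B$ be an embedding of separable nuclear $C^*$-algebras with $[\phi]$ invertible.  Let $J \subseteq E \subseteq M(J)$, let $q \colon E \rightarrow B$ be a surjective $^*$-homomorphism with kernel $J$, and let $\alpha \colon A \rightarrow E$ be a $^*$-homomorphism with $q\alpha = \phi$.  If $E$ and $\alpha(A) + J$ are absorbing, then there are $^*$-homomorphisms $\psi_n \colon B \rightarrow E$ with $\psi_n\phi \rightarrow \alpha$.
\end{proposition}

\begin{proof}
	The composition of $B \cong E/J \subseteq M(J)/J$ with $\phi$ lifts to $\alpha$.  By \eqref{eq:bijective}, the class of $E$ in $\Ext(B, J)$ is therefore zero.  So there are representations $\pi$ and $\Psi$ of $B$, on modules $H$ and $J \oplus H$, such that
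	\begin{equation}\label{eq:stable-lift}
		\Psi(q(x)) \equiv x \oplus \pi(q(x)), \qquad x \in E.
	\end{equation}
	In particular, $(\Psi\phi, \alpha \oplus \pi\phi)$ is a Cuntz pair.  By \eqref{eq:bijective} again, its class equals $[\rho_+\phi, \rho_-\phi]$ for a Cuntz pair $(\rho_+, \rho_-)$ of representations of $B$.  Replace $\Psi$ with $\Psi \oplus \rho_-$ and $\pi$ with $\pi \oplus \rho_+$.  This preserves \eqref{eq:stable-lift} and arranges that $[\Psi\phi, \alpha \oplus \pi\phi] = 0$.

	Apply Lemma~\ref{lem:shift} to $\pi q$, and set $\Psi_n = \ad(W_n)\Psi$ and $\alpha_n = \ad(W_n)(\alpha \oplus \pi\phi)$.  Then $\alpha_n \rightarrow \alpha$ and $[\Psi_n\phi, \alpha_n] = 0$.  Also, $\Psi_n(q(x)) \equiv x$ for $x \in E$, so $\Psi_n$ takes values in $E$ and $\Psi_n\phi$ agrees with $\alpha$ modulo $J$.  Hence Proposition~\ref{prop:unique} applies to each pair $(\Psi_n\phi, \alpha_n)$.  Fixing a dense sequence $(a_i)$ in $A$, choose unitaries $u_n \in 1 + J$ with
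	\begin{equation}
		\|u_n \Psi_n(\phi(a_i)) u_n^* - \alpha_n(a_i)\| < 1/n, \qquad i \leq n,
	\end{equation}
	and put $\psi_n = \ad(u_n)\Psi_n$.
\end{proof}

\section{Absorption in the trace-kernel extension}\label{sec:trace-kernel}

In this section, $C$ is a unital separable simple nuclear $\mathcal Z$-stable finite C$^*$-algebra.  The aim is to find absorbing extensions inside $M_2(C_\infty)$.  Both stability and absorption will come from one comparison property.

\begin{lemma}\label{lem:comparison}
	If $x \in (C_\infty)_+$ and $q_C(x)$ is full in $C^\infty$, then $j \precsim x$ for all $j \in (J_C)_+$.
\end{lemma}

\begin{proof}
	After scaling, $x$ and $j$ are represented by sequences of positive contractions $(x_n)$ and $(j_n)$.  There is $\delta > 0$ with $\tau(x_n) > 2\delta$ for all $\tau \in T(C)$ and all large $n$, since otherwise an ultralimit of traces would give a tracial state on $C^\infty$ vanishing on the full element $q_C(x)$.  Fix $\epsilon > 0$.  For large $n$ and all $\tau \in T(C)$,
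	\begin{equation}
		d_\tau((j_n - \epsilon)_+) \leq \epsilon^{-2}\tau(j_n^2) < \delta < \tau((x_n - \delta)_+) \leq d_\tau((x_n - \delta)_+).
	\end{equation}
	For such $n$, strict comparison gives $s_n \in C$ with $\|s_n^*(x_n - \delta)_+s_n - j_n\| < 2\epsilon$.  Let $g(t) = (t - \delta)_+/t$, with $g(0) = 0$, and put $r_n = g(x_n)^{1/2}s_n$.  Then $r_n^*x_nr_n = s_n^*(x_n - \delta)_+s_n$, and $\|r_n\|^2 \leq (1 + 2\epsilon)/\delta$ because $g(t) \leq (t - \delta)_+/\delta$.  So $(r_n)$ defines $r \in C_\infty$ with $\|r^*xr - j\| \leq 2\epsilon$.
\end{proof}

From now on, identify $C_\infty$ and $C^\infty$ with the upper left corners of $M_2(C_\infty)$ and $M_2(C^\infty)$, and write $q_C$ also for the map between the matrix algebras.

\begin{proposition}\label{prop:absorbing}
	Let $B$ be a unital separable simple $C^*$-algebra, let $\theta \colon B \rightarrow C^\infty$ be a unital embedding, and let $S \subseteq C_\infty$ be a separable set with $q_C(S) \subseteq \theta(B)$.  There is a separable $C^*$-algebra $E$ with $S \subseteq E \subseteq M_2(C_\infty)$ and $q_C(E) = \theta(B)$ such that
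	\begin{enumerate}
		\item $J = E \cap M_2(J_C)$ is a stable essential ideal of $E$, so that $E \subseteq M(J)$, and
		\item every $C^*$-algebra $F$ with $J \subseteq F \subseteq E$ and $F/J$ nuclear is absorbing.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Put $I = M_2(J_C)$ and $D = \theta(B) \oplus \mathbb C \subseteq M_2(C^\infty)$.  As $B$ is simple, every non-zero element of $D$ is full in $M_2(C^\infty)$.  Note that $I \neq 0$, since $C \cong C \otimes \mathcal Z$ has positive elements of norm one and uniformly small trace.  Choose a separable C$^*$-algebra $G_1 \subseteq M_2(C_\infty)$ with $q_C(G_1) = D$ which contains $S$, the unit, and a non-zero element of $I$.

	Given $G_n$, choose countable dense sets $X_n \subseteq (G_n)_+$ and $Y_n \subseteq (G_n \cap I)_+$ containing those chosen earlier.  By Lemma~\ref{lem:comparison} for $M_2(C)$, one can adjoin countably many elements of $I$ to $G_n$ to obtain a C$^*$-algebra $G_{n+1}$ in which $j \precsim (x - t)_+$ for all $j \in Y_n$, $x \in X_n$, and rational $t$ with $0 < t < \|q_C(x)\|$.  Let $G = \overline{\bigcup_n G_n}$ and $J = G \cap I$.  Then $q_C(G) = D$, and $\bigcup_n X_n$ and $\bigcup_n Y_n$ are dense in $G_+$ and $J_+$.  For $x \in G_+ \setminus J$, choose a rational $t$ with $0 < t < \|q_C(x)\|/2$ and $x' \in \bigcup_n X_n$ with $\|x - x'\| < t$.  Then $t < \|q_C(x')\|$ and $(x' - t)_+ \precsim x$ in $G$.  It follows that
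	\begin{equation}\label{eq:large}
		j \precsim x \text{ in } G \qquad \text{for all } j \in J_+ \text{ and } x \in G_+ \setminus J.
	\end{equation}

	Fix $c \in G \setminus J$ and let $L = \overline{cJc^*}$.  By \eqref{eq:large}, each $j \in J_+$ is a limit of elements $r^*cc^*r$ with $r \in J$, so $L$ is full in $J$.  To see that $L$ is stable, let $a, e \in L_+$ with $ea = a$.  Then $z = c^*(1 - e)^2c \notin J$, so there are $r_n \in G$ with $r_n^*zr_n \rightarrow a^{1/2}$.  The elements $y_n = (1 - e)cr_na^{1/4}$ belong to $L$ and satisfy $y_n^*y_n \rightarrow a$ and $ay_n = 0$.  So the Hjelmborg--R\o{}rdam criterion applies.

	Taking $c = 1$ shows that $J$ is stable.  As $J \neq 0$, the fullness of $L$ gives $cJ \neq 0$ for all $c \in G \setminus J$, so $J$ is essential in $G$.  Let $E = G \cap q_C^{-1}(\theta(B) \oplus 0)$.  Each $F$ as in the statement satisfies $1 \notin F$ and $F + \mathbb C1 \subseteq G$, and so is absorbing by Theorem~\ref{thm:EK}.
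\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In the two lemmas below, $\phi \colon A \rightarrow B$ is as in Theorem~\ref{thm:main}, and $A$ and $B$ are finite.  The first lemma produces an approximate left inverse for $\phi$.  The second will show that it is also a right inverse, up to approximate unitary equivalence.

\begin{lemma}\label{lem:left}
	There is a unital embedding $\psi \colon B \rightarrow A_\infty$ with $\psi\phi = \iota_A$.
\end{lemma}

\begin{proof}
	By compactness, $T(\phi)^{-1}$ is continuous.  Theorem~\ref{thm:tracial} gives a unital embedding $\theta \colon B \rightarrow A^\infty$ with $T(\theta) = T(\phi)^{-1}T(q_A\iota_A)$.  Then $T(\theta\phi) = T(q_A\iota_A)$, so by the same theorem, $\theta$ may be conjugated by a unitary to arrange $\theta\phi = q_A\iota_A$.  Take $E$ and $J$ from Proposition~\ref{prop:absorbing}, with $C = A$ and $S = \iota_A(A)$.  Proposition~\ref{prop:extend}, with $q = \theta^{-1}q_A|_E$ and $\alpha = \iota_A$, gives $^*$-homomorphisms $\psi_n \colon B \rightarrow M_2(A_\infty)$ with $\psi_n\phi \rightarrow \iota_A \oplus 0$.

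	Let $(a_i)$ and $(b_i)$ be dense sequences in $A$ and $B$.  By \cite{CE}, each $\psi_n$ has a completely positive contractive lift to $\ell^\infty(M_2(A))$.  A sufficiently late coordinate $\chi_n \colon B \rightarrow M_2(A)$ of this lift satisfies, for $i, k \leq n$,
	\begin{equation}
	\begin{aligned}
		\|\chi_n(b_ib_k) - \chi_n(b_i)\chi_n(b_k)\| &< 1/n, \\
		\|\chi_n(\phi(a_i)) - a_i \oplus 0\| &< \|\psi_n(\phi(a_i)) - \iota_A(a_i) \oplus 0\| + 1/n.
	\end{aligned}
	\end{equation}
	So $(\chi_n)$ induces a $^*$-homomorphism $\psi \colon B \rightarrow M_2(A_\infty)$ with $\psi\phi = \iota_A \oplus 0$.  In particular, $\psi(1_B) = 1 \oplus 0$, so $\psi$ is a unital map into the corner $A_\infty$.  It is injective as $B$ is simple.
\end{proof}

\begin{lemma}\label{lem:right}
	If $\beta \colon B \rightarrow B_\infty$ is a unital embedding with $\beta\phi = \iota_B\phi$, then $\beta$ is approximately unitarily equivalent to $\iota_B$.
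\end{lemma}

\begin{proof}
	Put $\theta = q_B\iota_B$.  Since $q_B\beta\phi = \theta\phi$ and $T(\phi)$ is injective, $T(q_B\beta) = T(\theta)$.  By Theorem~\ref{thm:tracial}, there is a unitary $\bar v \in B^\infty$ with $\ad(\bar v)q_B\beta = \theta$.  Composing with $\phi$ shows that $\bar v$ commutes with $\theta(\phi(A))$, so the same theorem gives a path of unitaries from $1$ to $\bar v$ in $B^\infty \cap \theta(\phi(A))'$.  Lift it to a path of unitaries $(v_t)_{t \in [0, 1]}$ in $B_\infty$ with $v_0 = 1$, and put $\beta_t = \ad(v_t)\beta$.  Then $q_B\beta_1 = \theta$, and $q_B\beta_t\phi = \theta\phi$ for all $t$.

	Take $E$ and $J$ from Proposition~\ref{prop:absorbing}, with $C = B$ and
	\begin{equation}
		S = \iota_B(B) \cup \beta_1(B) \cup \{\beta_t(\phi(a)) : t \in [0, 1],\ a \in A\}.
	\end{equation}
	Viewed as maps into $M(J)$, $(\beta_1, \iota_B)$ is a Cuntz pair, and $(\beta_t\phi, \iota_B\phi)$ is a point-norm continuous path of Cuntz pairs.  Thus
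	\begin{equation}
		\phi^*[\beta_1, \iota_B] = [\beta_1\phi, \iota_B\phi] = [\beta\phi, \iota_B\phi] = 0 \in KK(A, J),
	\end{equation}
	and $[\beta_1, \iota_B] = 0$ by \eqref{eq:bijective}.  As $\beta_1(B) + J = E$ is absorbing, Proposition~\ref{prop:unique} gives unitaries $u_n \in 1 + J \subseteq M_2(B_\infty)$ with $\ad(u_n)(\beta_1 \oplus 0) \rightarrow \iota_B \oplus 0$.  Evaluating at $1_B$ shows that the $u_n$ asymptotically commute with $1 \oplus 0$.  So there are unitaries $w_n \in B_\infty$ whose distance from the upper left entry of $u_n$ tends to zero, and then $\ad(w_nv_1)\beta \rightarrow \iota_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	If $T(A) = \emptyset$, then $T(B) = \emptyset$, and both algebras are purely infinite.  By the Kirchberg--Phillips theorem (\cite[Theorems~8.2.1 and~8.4.1]{Rordam02}), the invertible unit-preserving class $[\phi]$ is induced by an isomorphism, and unital embeddings $A \rightarrow B$ with the same $KK$-class are approximately unitarily equivalent.  This settles the infinite case.

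	Otherwise, $A$ and $B$ are both finite.  Take $\psi$ from Lemma~\ref{lem:left} and let $\beta = \phi_\infty\psi$.  Then $\beta\phi = \phi_\infty\iota_A = \iota_B\phi$.  Fix finite sets $\mathcal F \subseteq A$ and $\mathcal G \subseteq B$ and $\epsilon > 0$.  By Lemma~\ref{lem:right}, there is a unitary $v \in B_\infty$ with
	\begin{equation}
		\|v\iota_B(b)v^* - \beta(b)\| < \epsilon, \qquad b \in \phi(\mathcal F) \cup \mathcal G.
	\end{equation}
	Represent $v$ by a sequence of unitaries $(v_n)$ in $B$.  For $a \in \mathcal F$, the element $\beta(\phi(a))$ is represented by the constant sequence $\phi(a)$.  For $b \in \mathcal G$, the element $\beta(b)$ is represented by a sequence in $\phi(A)$.  Hence $v_n$ satisfies \eqref{eq:intertwine} for all large $n$, and Proposition~\ref{prop:intertwine} completes the proof.
\end{proof}

\end{document}
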